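\documentclass[11pt]{amsart}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{amsfonts,mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}[1]{\mathbb I\{#1\}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\proofof}[1]{\medskip\noindent Proof of #1:}
\newcommand{\QED}{\hfill$\Box$\medskip}

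\begin{document}
\title{Persistence probabilities of Brown--Resnick max-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study the probability that a Brown--Resnick max-stable process $X$, generated by a centered Gaussian process $V$ with continuous paths, stays above a boundary $f$ on a compact set $K$. For $f\ge1$ we prove that
\[
-\ln\PP\{X>f\text{ on }K\}\asymp\inf_{K=\bigcup_jA_j}\sum_j\ln\Bigl(1+\frac{\max_{A_j}f}{\cG_V(A_j)}\Bigr),
\qquad \cG_V(A)=\E\Bigl\{\inf_{t\in A}e^{\sqrt2V(t)-\sigma_V^2(t)}\Bigr\},
\]
with universal constants and with no further assumption on $V$ or $K$. For stationary $X$ it follows that the persistence probability decays exponentially if and only if the volume of the sublevel sets of the variogram grows at most linearly. For regularly varying variograms we find sharp logarithmic constants. For the original process of Brown and Resnick we derive the exact asymptotics at every level and show that there is a phase transition. The probability of staying above $u$ on $[0,T]$ is asymptotically proportional to $e^{-\theta(u)T}$ with $\theta(u)<1/4$, to $T^{-1/2}e^{-T/4}$, or to $T^{-3/2}e^{-T/4}$, according as $u$ is below, at, or above a critical level.
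\end{quote}

\medskip
{\it Key words}: Brown--Resnick processes; persistence probabilities; expected infimum; H\"usler--Reiss distributions; Wills functional; random covering; phase transition.

{\it MSC Subject Classification}: 60G70; 60G15; 60G22; 60G55; 60F10; 60D05.

\section{Introduction}

Let $K$ be a compact metric space and let $V(t)$, $t\in K$, be a centered Gaussian process with continuous paths. Write $\sigma_V^2$ for its variance function and $\gamma_V(s,t)=\frac12\E\{(V(s)-V(t))^2\}$ for its variogram. The {\it Brown--Resnick process} of \cite{BR,KSH} is
\[
X(t)=\max_{i\ge1}\frac{Z_V^{(i)}(t)}{\Gamma_i},\qquad Z_V(t)=\exp\bigl(\sqrt2V(t)-\sigma_V^2(t)\bigr),
\]
where the $\Gamma_i$ are the points of a unit rate Poisson process on $(0,\infty)$ and the $Z_V^{(i)}$ are iid copies of $Z_V$, independent of these points. As is customary, we call the functions $Z_V^{(i)}/\Gamma_i$ {\it storms}. For finite $K$ the laws of $X$ are the H\"usler--Reiss distributions \cite{HR}. If $V$ is defined on $\R^k$ and has stationary increments, then $X$ is stationary and we put $\gamma_V(t)=\gamma_V(0,t)$. The basic examples come from fractional Brownian motion (fBM) $B_H$, $H\in(0,1]$.

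Two functionals of a closed set $A\subset K$ are attached to $X$, namely
\[
\cH_V(A)=\E\Bigl\{\sup_{t\in A}Z_V(t)\Bigr\},\qquad \cG_V(A)=\E\Bigl\{\inf_{t\in A}Z_V(t)\Bigr\}.
\]
The first is the Wills functional \cite{Vitale,Mourtada}, whose growth rate is the Pickands constant. It describes the supremum of $X$ completely, since $\PP\{\sup_AX\le u\}=e^{-\cH_V(A)/u}$; see \cite{DH}. There is no such formula for the {\it persistence probability}
\[
\cP_V(K,f)=\PP\{X(t)>f(t)\text{ for all }t\in K\},
\]
where $f>0$ is continuous. This is the quantity that measures how long an extreme episode lasts, or how far it extends. We abbreviate $\cP_V([0,T],u)$ and $\cG_V([0,T])$ to $\cP_V(T,u)$ and $\cG_V(T)$.

For a fixed set $K$ we have $\cP_V(K,u)\sim\cG_V(K)/u$ as $u\to\infty$, because a very high level is exceeded by one storm only; cf.\ \cite{FH}. The expected infimum $\cG_V(T)$ was recently analysed by D\c{e}bicki, Hashorva and Novikov \cite{DHN}; see \cite{DHN2} for the related high minima of Gaussian processes. If $V$ has stationary increments and $\gamma_V$ is regularly varying at infinity with index $2H\in(0,2)$, then by \cite[Thm.~2.6]{DHN}
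\begin{equation}\label{eq:DHN}
\lim_{T\to\infty}\frac{-\ln\cG_V(T)}{\gamma_V(T)}=A_H:=
\begin{cases}\Gamma(H+\frac12)\Gamma(1-2H)/\Gamma(\frac12-H),&H<1/2,\\ 1/2,&H\ge1/2.\end{cases}
\end{equation}
The same paper contains exact asymptotics for fBM with $H\ge1/2$, in particular
\begin{equation}\label{eq:GBM}
\cG_{B_{1/2}}(T)\sim\frac8{\sqrt\pi}\,T^{-3/2}e^{-T/4},\qquad T\to\infty.
\end{equation}

These results concern a single storm. When the level is fixed and $K$ is large, many storms may take turns in keeping $X$ high, and the purpose of this paper is to account for that. One possibility is to divide $K$ in advance into sets $A_1,\dots,A_n$ and to ask for one storm above $f$ on each of them. The Harris inequality then gives
\begin{equation}\label{eq:C}
-\ln\cP_V(K,f)\le\cC_V(K,f):=\inf\sum_{j}\ln\Bigl(1+\frac{\max_{A_j}f}{\cG_V(A_j)}\Bigr),
\end{equation}
the infimum being taken over all finite covers of $K$ by nonempty closed sets. The question is how much is lost by not allowing the storms to share $K$ in a random way.

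Two instances show what is at stake. First, replace $Z_V$ by iid random variables that are uniform on $\{0,2\}$, with $K=\{1,\dots,n\}$ and $f=1$. The right-hand side of \eqref{eq:C} is then of order $n$. On the other hand, $\lceil\log_2n\rceil+1$ storms with $\Gamma_i<2$ cover $K$ with probability at least $1/2$, so the left-hand side is $O(\ln n\ln\ln n)$. Thus \eqref{eq:C} is far from sharp for general max-stable processes. Second, let $V=B_H$. By \eqref{eq:DHN}, cutting $[0,T]$ into $n$ equal parts multiplies the leading term of the sum in \eqref{eq:C} by $n^{1-2H}$. This suggests one storm for $H<1/2$ and a relay of storms for $H>1/2$. It gives no indication for $H=1/2$, which is the original process of \cite{BR}.

Persistence of stationary Gaussian processes is well developed; see the survey \cite{AS}, and \cite{DM,AM,FFM} for criteria for exponential decay. We are not aware of counterparts for Brown--Resnick processes. The closest work concerns other Poisson systems. Peres, Sousi and Stauffer \cite{PSS} estimate the probability that a ball stays occupied by a Poisson system of driftless Brownian motions, up to constant or logarithmic factors in the exponent. Deviations of the volume covered by a Boolean model are treated in \cite{Heinrich,GL}.

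\bigskip
{\bf The main contributions of the paper:}
\begin{enumerate}[(i)]
\item For Brown--Resnick processes the bound \eqref{eq:C} is sharp up to a universal factor, for every $V$, every $K$ and every $f\ge1$. This expresses $\ln\cP_V$ through diameters and expected suprema of $V$.
\item For stationary $X$ we give a necessary and sufficient condition on the variogram for exponential decay.
\item In the setting of \eqref{eq:DHN} we find the logarithmic asymptotics of $\cP_V(T,u)$ at every level if $H<1/2$, and the asymptotics of the persistence exponent at high levels if $H>1/2$.
\item For $V=B_{1/2}$ we obtain the exact asymptotics of $\cP_V(T,u)$ at every level. They have the form \eqref{eq:GBM} precisely when $u$ exceeds a critical level $u_c\in[1,4)$.
\end{enumerate}

{\bf Organisation}:\\
Section \ref{sec:main} opens with the general estimate. Stationary processes are the subject of Section \ref{sec:stat}, and the Brownian case that of Section \ref{sec:BM}. Section \ref{sec:proofs} contains the auxiliary results and all proofs.

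\section{Main Results}\label{sec:main}

Let $K$ and $V$ be as in the first paragraph of the Introduction. Our principal result reverses \eqref{eq:C}.

\begin{theorem}\label{thm:main}
There is a universal constant $L<\infty$ such that, for every continuous $f:K\to(0,\infty)$ and $u=\min(1,\min_Kf)$,
\[
e^{-L/u}\,\cC_V(K,f)\le-\ln\cP_V(K,f)\le\cC_V(K,f).
\]
\end{theorem}

To make this explicit, put
\[
\Delta_V(A)=\sup_{s,t\in A}\gamma_V(s,t),\qquad m_V(A)=\E\Bigl\{\sup_{t\in A}V(t)\Bigr\}.
\]

\begin{proposition}\label{prop:G}
For every nonempty closed $A\subset K$,
\[
\tfrac16\bigl(\Delta_V(A)+m_V(A)\bigr)\le-\ln\cG_V(A)\le2\bigl(\Delta_V(A)+m_V(A)\bigr).
\]
\end{proposition}

Since $\ln(1+y)\asymp1+\ln y$ for $y\ge1$, the two statements combine as follows.

\begin{corollary}\label{cor:main}
If $f\ge1$, then with universal constants
\[
-\ln\cP_V(K,f)\asymp\inf_{K=\bigcup_jA_j}\sum_j\Bigl(1+\max_{A_j}\ln f+\Delta_V(A_j)+m_V(A_j)\Bigr).
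\]
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item For finite $K$, Corollary \ref{cor:main} determines the joint survival function of every H\"usler--Reiss distribution on $[1,\infty)^K$, up to a power that does not depend on the dimension.
\item The factor $e^{-L/u}$ has the right form, since for a single point $-\ln\cP_V\sim e^{-1/u}$ as $u\downarrow0$. We have not tried to optimise $L$.
\item For fBM, a set of diameter $x$ has $\Delta_V=x^{2H}/2$ and $m_V\le c_Hx^H$. Hence, with $a=1+\ln u$ and uniformly in $T>0$, $u\ge1$,
\[
-\ln\cP_{B_H}(T,u)\asymp\begin{cases}a+T^{2H},&H\le1/2,\\ a+Ta^{1-1/(2H)},&H\ge1/2.\end{cases}
\]
\item It is asked in \cite{DHN} whether $\gamma_V(T)\to\infty$ implies that the ratio in \eqref{eq:DHN} has a finite positive limit. In general it does not. For the variogram $\gamma_V(t)=\ln(1+\ln(1+t^2))$, Sudakov's minoration gives $m_V([0,T])\ge c\sqrt{\ln T}$ for large $T$, so the ratio tends to infinity by Proposition \ref{prop:G}.
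\end{enumerate}
\end{remark}

\subsection{Stationary processes}\label{sec:stat}
Let $V(t)$, $t\in\R^k$, have stationary increments and continuous paths. By the Harris inequality $-\ln\cP_V(\cdot,u)$ is a subadditive set function. It is also monotone and translation invariant, so the {\it persistence exponent}
\[
\theta_V(u)=-\lim_{T\to\infty}T^{-k}\ln\cP_V([0,T]^k,u)\in[0,\infty)
\]
exists. Writing $|\cdot|$ for Lebesgue measure, set
\[
v(r)=|\{t\in\R^k:\gamma_V(t)\le r\}|\in(0,\infty],\qquad r>0.
\]

\begin{theorem}\label{thm:crit}
The following are equivalent:
\begin{enumerate}[(a)]
\item $\theta_V(u)>0$ for some $u>0$;
\item $\theta_V(u)>0$ for all $u>0$;
\item $v(r)=O(r)$ as $r\to\infty$.
\end{enumerate}
If they hold, then with constants depending only on $V$
\begin{equation}\label{eq:theta}
\theta_V(u)\asymp\inf_{r\ge1+\ln u}\frac r{v(r)},\qquad u\ge1.
\end{equation}
\end{theorem}

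No monotonicity or isotropy of $\gamma_V$ is required. Every variogram is $O(\|t\|^2)$ at infinity, so (c) always fails if $k\ge3$. We now return to $k=1$ and identify the constants under regular variation.

\begin{theorem}\label{thm:RV}
Let $k=1$ and let $\gamma_V$ be regularly varying at infinity with index $2H$.
\begin{enumerate}[(i)]
\item If $H\in(0,1/2)$, then for every $u>0$
\[
-\ln\cP_V(T,u)\sim-\ln\cG_V(T)\sim A_H\gamma_V(T),\qquad T\to\infty.
\]
\item If $H\in(1/2,1)$, then
\[
\theta_V(u)\sim\inf_{x>0}\frac{\ln u+\gamma_V(x)/2}{x},\qquad u\to\infty.
\]
For $V=B_H$ the infimum equals $\frac{2H}{2H-1}\bigl(\frac{2H-1}4\bigr)^{1/(2H)}(\ln u)^{1-1/(2H)}$.
\end{enumerate}
\end{theorem}

\subsection{The Brownian case}\label{sec:BM}
For $H=1/2$ both types of behaviour occur, and the level decides between them.

\begin{theorem}\label{thm:BM}
Let $V=B_{1/2}$. There exist $u_c\in[1,4)$ and constants $C(u)\in(0,\infty)$ such that, as $T\to\infty$,
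\[
\cP_V(T,u)\sim C(u)\times
\begin{cases}
e^{-\theta_V(u)T},&0<u<u_c,\\
T^{-1/2}e^{-T/4},&u=u_c,\\
T^{-3/2}e^{-T/4},&u>u_c.
\end{cases}
\]
For $u<u_c$ we have $e^{-1/u}/4\le\theta_V(u)<1/4$, and $\theta_V(u)\to1/4$ as $u\uparrow u_c$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The exponent is equal to $1/4$ on the whole of $[u_c,\infty)$, so it is not analytic in the level. By \eqref{eq:GBM}, the ratio $\cP_V(T,u)/\cG_V(T)$ has a finite limit if and only if $u>u_c$.
\item The same three powers of $T$ are familiar from homogeneous pinning models \cite{Giacomin}. The proof characterises $u_c$ as the solution of $J(u,0)=1/4$, with $J$ defined in \eqref{eq:J}. We do not obtain a closed form for $u_c$, nor the prefactors for $H\ne1/2$.
\end{enumerate}
\end{remark}

\section{Further results and Proofs}\label{sec:proofs}

We drop the subscript $V$ and use the notation
\[
d(s,t)=2\sqrt{\gamma(s,t)},\qquad B(o,r)=\{t\in K:d(o,t)\le r\},\qquad G_o=\sqrt2\,(V-V(o)),
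\]
so that $\Var G_o(t)=d(o,t)^2$. Further,
\[
\omega(A)=\sqrt2\,m(A)=\E\sup_AG_o,\qquad h(A)=\ln\cH(A)\ge0,\qquad h(\emptyset)=0.
\]
For $u>0$ the functions $w_i=\ln(Z^{(i)}/(u\Gamma_i))$ form a Poisson process on $C(K)$ with intensity $\nu/u$, where for every $o\in K$
\begin{equation}\label{eq:nu}
\nu=\int_\R e^{-x}\,\PP\{x+\ln Z\in\cdot\}\,dx=\int_\R e^{-x}\,\PP\{x+G_o-d(o,\cdot)^2/2\in\cdot\}\,dx.
\end{equation}
The second equality is the usual tilting formula: substitute $x-\ln Z(o)$ for $x$ and change the measure by $Z(o)$. Let $S=S(w)=\{t:w(t)>0\}$. Then $\{t:X(t)>u\}=\bigcup_iS(w_i)$ and, for closed $A$,
\[
\nu\{A\subset S\}=\cG(A),\qquad \nu\{A\cap S\ne\emptyset\}=\cH(A)<\infty.
\]
The restriction $\PP_o$ of $\nu$ to $\{o\in S\}$ is a probability measure. Under it
\[
w=\xi+G_o-d(o,\cdot)^2/2,
\]
with $\xi$ unit exponential and independent of $G_o$.

As in \cite{DHN}, bounding a minimum by the geometric mean gives
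\begin{equation}\label{eq:avg}
\cG(\{t_1,\dots,t_n\})\le\exp\Bigl(-n^{-2}\sum_{i,j}\gamma(t_i,t_j)\Bigr),
\qquad\text{in particular}\quad \PP_o\{t\in S\}\le e^{-d(o,t)^2/8}.
\end{equation}
We also use Gaussian concentration \cite[Thm.~5.5]{BLM}. If $A\subset B(o,r)$ and $F$ is a function of $(G_o(t))_{t\in A}$ that is $1$-Lipschitz for the supremum norm, then
\begin{equation}\label{eq:conc}
\E e^{s(F-\E F)}\le e^{s^2r^2/2},\qquad s\in\R.
\end{equation}
Consequently $\Var F\le r^2$ and $\PP\{F<\E F-y\}\le e^{-y^2/(2r^2)}$ for $y>0$.

We begin with four lemmas. The first is standard; see \cite{Vitale,Mourtada} for $h$.

\begin{lemma}\label{lem:omega}
If $\emptyset\ne A\subset B(o,r)$, then both $h(A)$ and $-\ln\cG(A)$ differ from $\omega(A)$ by at most $r^2/2$.
\end{lemma}

\proofof{Lemma \ref{lem:omega}}
By \eqref{eq:nu}, $Z$ may be replaced by $\exp(G_o-d(o,\cdot)^2/2)$ in the definitions of $\cH$ and $\cG$. Jensen's inequality yields $\cH(A)\ge e^{\omega(A)-r^2/2}$ and $\cG(A)\ge e^{-\omega(A)-r^2/2}$. For the upper bounds, drop the drift and apply \eqref{eq:conc} to $\sup_AG_o$ and $\inf_AG_o$.
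\QED

The next lemma says that if $\omega(A)$ is large compared with the radius of $A$, then the part of $A$ on which $G_o$ is very negative is almost as large as $A$.

\begin{lemma}\label{lem:width}
Let $A\subset B(o,r)$ be finite, let $0<8r<y\le\omega(A)/8$, and put $A^-=\{t\in A:G_o(t)\le-y/2\}$. With probability at least $1-e^{-y^2/(128r^2)}$, the set $A^-$ is nonempty and $\omega(A^-)>\omega(A)-y/2$.
\end{lemma}

\proofof{Lemma \ref{lem:width}}
Write $\omega=\omega(A)$ and $G=G_o$. Let $G'$ be an independent copy of $G$, let $\E'$ denote expectation over $G'$, and set
\[
F=\E'\max_{t\in A}\bigl[G'(t)-(G(t)+y)_+\bigr].
\]
Choose $\alpha\in(0,\pi/2)$ with $\sin\alpha=y/\omega$. Then $U=G'\cos\alpha-G\sin\alpha$ and $U'=G'\sin\alpha+G\cos\alpha$ are independent copies of $G$. Let $\tau$ be a maximiser of $U$ on $A$, chosen as a function of $U$. We have
\[
G'(\tau)=U(\tau)\cos\alpha+U'(\tau)\sin\alpha,\qquad
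G(\tau)+y=(\omega-U(\tau))\sin\alpha+U'(\tau)\cos\alpha.
\]
Here $U(\tau)$ has mean $\omega$ and variance at most $r^2$. Given $U$, the variable $U'(\tau)$ is centered with variance at most $r^2$. Hence $\E(G(\tau)+y)^2\le r^2$ and
\[
\E F\ge\omega\cos\alpha-r\ge\omega-y^2/\omega-r\ge\omega-y/8-r.
\]
By \eqref{eq:conc}, $F\ge\omega-y/4-r$ with the stated probability.

Suppose this event occurs. Outside $A^-$ we have $(G+y)_+>y/2$. Since $F>\omega-y/2$, the set $A^-$ is nonempty, and
\[
F\le\E'\max\Bigl(\max_{A^-}G',\ \max_AG'-y/2\Bigr)\le\max\bigl(\omega(A^-),\,\omega-y/2\bigr)+r.
\]
The last step uses that $\E(\zeta-\E\zeta)_+\le r/2$ whenever $\Var\zeta\le r^2$. As $\omega-y/4-2r>\omega-y/2$, the claim follows.
\QED

The following estimate is the key to Theorem \ref{thm:main}. It shows that removing the points covered by one storm lowers $h$ by an amount with a universal exponential tail. For finite nonempty $A$ let $\tau_A$ be the first maximiser of $Z$ on $A$ in a fixed ordering, and define a probability measure on $A$ by
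\[
p_A(\{t\})=\E\{Z(t)\ind{\tau_A=t}\}/\cH(A).
\]
Directly from the definition,
\begin{equation}\label{eq:p}
\cH(A')\ge p_A(A')\,\cH(A),\qquad\emptyset\ne A'\subset A.
\end{equation}

\begin{lemma}\label{lem:storm}
Let $A\subset K$ be finite and nonempty, and put $\delta(A)=h(A)-h(A\setminus S)$. For every $o\in K$ and $\ell>2^{12}$,
\[
\PP_o\{\delta(A)>\ell\}\le4e^{-\ell/2^{13}}.
\]
\end{lemma}

\proofof{Lemma \ref{lem:storm}}
Since $\delta(A)\le h(A)$, we may assume $h(A)>\ell$. Let $r^2=\ell/4$ and $A_0=A\cap B(o,r)$.

Suppose first that $p_A(A_0)\le1/2$. If $\delta(A)>\ell$, then $p_A(A\setminus S)\le1/4$ by \eqref{eq:p}, so $p_A(S\setminus A_0)\ge1/4$. By Markov's inequality and \eqref{eq:avg}, this has probability at most $4e^{-r^2/8}=4e^{-\ell/32}$.

Suppose next that $p_A(A_0)>1/2$. By \eqref{eq:p} and Lemma \ref{lem:omega},
\[
\omega(A_0)\ge h(A)-1-\ell/8\ge\ell/2.
\]
Thus Lemma \ref{lem:width} applies to $A_0$ with $y=\ell/16$. Outside an event of probability at most $e^{-\ell/2^{13}}+e^{-\ell/32}$, its conclusion holds and $\xi\le y/2$. In that case $A_0^-\subset A\setminus S$, and therefore
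\[
h(A\setminus S)\ge\omega(A_0^-)-\ell/8\ge h(A)-1-\ell/4-\ell/32>h(A)-\ell.
\]
\QED

The fourth lemma passes from one storm to all of them.

\begin{lemma}\label{lem:mart}
Let $(S_i)$ be a Poisson process of open subsets of $K$ with finite intensity measure $\Lambda$. Let $\Phi$ be a bounded, measurable, nondecreasing function on the closed subsets of $K$ with $\Phi(\emptyset)=0$, and put $D(R,S)=\Phi(R)-\Phi(R\setminus S)$. If for some $\beta,\kappa>0$ and all $R$
\begin{equation}\label{eq:drift}
\int D(R,S)\,e^{\beta D(R,S)}\,\Lambda(dS)\le\kappa\,\Phi(R),
\end{equation}
then $\PP\{R\subset\bigcup_iS_i\}\le\exp(-\beta e^{-\kappa}\Phi(R))$ for all $R$.
\end{lemma}

\proofof{Lemma \ref{lem:mart}}
Give the sets independent uniform arrival times in $[0,1]$, and let $R_s$ be the part of $R$ not covered by time $s$. This is a Markov jump process with bounded rates. Put $\beta_s=\beta e^{\kappa(s-1)}$. The drift of $e^{-\beta_s\Phi(R_s)}$ equals
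\[
e^{-\beta_s\Phi(R_s)}\Bigl(-\kappa\beta_s\Phi(R_s)+\int\bigl(e^{\beta_sD(R_s,S)}-1\bigr)\Lambda(dS)\Bigr).
\]
It is nonpositive by \eqref{eq:drift}, because $e^{\beta_sD}-1\le\beta_sDe^{\beta D}$. Hence
$\PP\{R_1=\emptyset\}\le\E e^{-\beta_1\Phi(R_1)}\le e^{-\beta_0\Phi(R)}$.
\QED

\proofof{Theorem \ref{thm:main}}
Let $A_1,\dots,A_n$ cover $K$ and put $y_j=\max_{A_j}f/\cG(A_j)$. The event that some storm exceeds $\max_{A_j}f$ throughout $A_j$ has probability $1-e^{-1/y_j}\ge1/(1+y_j)$. Increasing events of a Poisson process are positively correlated by the Harris inequality \cite[Thm.~20.4]{LP}. This proves the upper bound.

For the lower bound assume first that $K$ is finite. Write $f=ue^b$, so that $b\ge0$.

\smallskip
{\it Step 1: separated test sets.} For $t\in K$ let
\[
\rho_0(t)=\sup\{r:1+h(B(t,r))\ge r^2\}\in[1,\infty),\qquad\rho(t)=\max\bigl(\rho_0(t),\sqrt{1+b(t)}\bigr).
\]
Critical radii of this kind are used in \cite{Mourtada} to estimate the Wills functional. Since $r\mapsto h(B(t,r))$ is nondecreasing,
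\begin{equation}\label{eq:rho}
1+h(B(t,r))\le r^2\quad\text{for }r\ge\rho_0(t),\qquad\text{with equality at }r=\rho_0(t).
\end{equation}
Choose $t_1,t_2,\dots$ successively, with $t_j$ a maximiser of $\rho$ on $K\setminus\bigcup_{i<j}B(t_i,4\rho_i)$ and $\rho_i=\rho(t_i)$, until no point is left. Then
\begin{equation}\label{eq:sep}
d(t_i,t_j)>4\max(\rho_i,\rho_j),\qquad i\ne j,
\end{equation}
and for each $t\in K$ there is an $i$ with $d(t,t_i)\le4\rho_i$ and $\rho(t)\le\rho_i$.

If $\rho_j=\rho_0(t_j)$, set $B_j=B(t_j,\rho_j)$ and $b_j=0$. Otherwise set $B_j=\{t_j\}$ and $b_j=b(t_j)$. The sets $B_j$ are disjoint, and in both cases
\begin{equation}\label{eq:Bj}
b_j\le b\text{ on }B_j,\qquad1+b_j+h(B_j)=\rho_j^2.
\end{equation}

\smallskip
{\it Step 2: weights.} This step is a finite version of Frostman's lemma; cf.\ \cite{Howroyd}. Let $x_j\ge0$ maximise $M=\sum_jx_j$ subject to
\begin{equation}\label{eq:frost}
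\sum_{i:\,d(t_i,t_j)\le r}x_i\le r^2\qquad\text{for all }j\text{ and all }r\ge\rho_j.
\end{equation}
We claim that
\begin{equation}\label{eq:99}
\cC(K,f)\le99M.
\end{equation}
The constraints reduce to finitely many, so by maximality each $x_i$ occurs in one that holds with equality. Hence $t_i$ lies in a ball $U_i=B(t_j,r)$ with $r\ge\rho_j$ and total weight $r^2$. Also $r\ge\rho_i$, by \eqref{eq:sep}.

Go through the balls $U_i$ in order of decreasing radius, and keep a ball if it is disjoint from those already kept. The retained balls $B(s_l,r_l)$ satisfy $\sum_lr_l^2\le M$, and every $U_i$ meets a retained ball of at least its own radius. Given $t\in K$, take $i$ as in Step 1 and a corresponding $l$. Then $d(t,s_l)\le4\rho_i+3r_l\le7r_l$ and $1+b(t)\le\rho_i^2\le r_l^2$. So the sets
\[
A_l=\{t\in B(s_l,7r_l):1+b(t)\le r_l^2\}
\]
cover $K$. By Lemma \ref{lem:omega} and \eqref{eq:rho},
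\[
\ln\Bigl(1+\frac{\max_{A_l}f}{\cG(A_l)}\Bigr)\le1+\max_{A_l}b-\ln\cG(A_l)\le r_l^2+h(A_l)+49r_l^2\le99r_l^2,
\]
and \eqref{eq:99} follows.

\smallskip
{\it Step 3: the drift condition.} Put $S^*(w)=\bigcup_j\{t\in B_j:w(t)>b_j\}$. If $X>f$ on $K$, then by \eqref{eq:Bj} the sets $S^*(w_i)$ cover $\bigcup_jB_j$. For $R\subset K$ write $R_j=R\cap B_j$ and define
\[
\Phi(R)=\sum_{j:\,R_j\ne\emptyset}c_j\bigl(1+b_j+h(R_j)\bigr),\qquad c_j=x_j/\rho_j^2\le1.
\]
Then $\Phi(\bigcup_jB_j)=M$. Fix $R$. In the rest of this step, sums over $j$ are restricted to $R_j\ne\emptyset$. We have $D:=D(R,S^*)=\sum_jc_jD_j$, where
\[
D_j=h(R_j)-h(R_j\setminus S^*)+(1+b_j)\ind{R_j\subset S^*}\le2\bigl(1+b_j+h(R_j)\bigr)\,p_{R_j}(S^*).
\]
The inequality is trivial if $p_{R_j}(S^*)\ge1/2$. Otherwise it follows from \eqref{eq:p} and $-\ln(1-p)\le2p$ for $p\le1/2$. Hence $D\le2\mu(S^*)$, where
\[
\mu=\sum_jc_j\bigl(1+b_j+h(R_j)\bigr)p_{R_j},\qquad\mu(K)=\Phi(R),\qquad\mu(B_j)\le x_j.
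\]
It follows that
\begin{equation}\label{eq:palm}
\int De^{\beta D}\,d\nu\le2\sum_{o}\mu(\{o\})\int_{\{o\in S^*\}}e^{\beta D}\,d\nu.
\end{equation}

Fix $o\in R_j$. By \eqref{eq:nu}, the restriction of $\nu$ to $\{o\in S^*\}$ is $e^{-b_j}$ times the law of $b_j+w$ under $\PP_o$. The set $S^*(b_j+w)$ agrees with $S(w)$ on $B_j$, and for this set
\[
D\le1+b_j+\delta(R_j)+2Y,\qquad Y=\mu\{t\notin B_j:w(t)>-b_j\}.
\]
Thus for $\beta\le1$
\begin{equation}\label{eq:palm2}
\int_{\{o\in S^*\}}e^{\beta D}\,d\nu\le e\,\E_o\,e^{\beta(\delta(R_j)+2Y)}.
\end{equation}

To bound $Y$, let $t\in B_i$ with $i\ne j$. By \eqref{eq:sep}, $d(o,t)>d(t_i,t_j)/2>2\rho_j$, so $b_j\le d(o,t)^2/4$. The exponential Chebyshev inequality with parameter $1/4$ gives
\[
\PP_o\{w(t)>-b_j\}\le\PP\{\xi+G_o(t)>d(o,t)^2/4\}\le\tfrac43e^{-d(o,t)^2/32}\le2e^{-d(t_i,t_j)^2/128}.
\]
By \eqref{eq:sep} and \eqref{eq:frost}, for every $y\ge0$ the sets $B_i$ with $i\ne j$ and $d(t_i,t_j)^2\le y$ have total $\mu$-mass at most $y$. Applying Markov's inequality to the contribution of the other sets, we get
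\[
\PP_o\{Y>y+1\}\le2\sum_{n\ge0}(y+n+1)e^{-(y+n)/128}.
\]
Together with Lemma \ref{lem:storm} and the Cauchy--Schwarz inequality, this shows that \eqref{eq:palm2} is at most $L_1$, for some universal $\beta\in(0,1]$ and $L_1<\infty$. By \eqref{eq:palm}, condition \eqref{eq:drift} holds for the nonempty sets $S^*(w_i)$ with $\kappa=2L_1/u$. Lemma \ref{lem:mart} and \eqref{eq:99} yield
\[
-\ln\cP(K,f)\ge\tfrac{\beta}{99}\,e^{-2L_1/u}\,\cC(K,f).
\]
Since $u\le1$, this proves the theorem for finite $K$.

\smallskip
{\it Step 4: compact $K$.} Let $K_n$ be increasing finite sets with dense union. As $\cP(K,f)\le\cP(K_n,f)$, it suffices to show that $\cC(K,f)\le c:=\sup_n\cC(K_n,f)$; note that $c<\infty$. The summand in \eqref{eq:C} is a nondecreasing function of the set and is at least $\ln(1+u)$. So $\cC(K_n,f)$ is attained by a partition into at most $c/\ln(1+u)$ classes, which we label.

Along a subsequence, the label of each point of $\bigcup_nK_n$ is eventually constant. The limiting partition, restricted to any $K_n$, is the trace of one of the optimal partitions, so its sum is at most $c$. The closures of the limiting classes cover $K$. By continuity of $f$ and $Z$ and by dominated convergence, their sum is also at most $c$.
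\QED

\proofof{Proposition \ref{prop:G}}
Lemma \ref{lem:omega} with $o\in A$ and $r^2=4\Delta(A)$ gives $|\ln\cG(A)+\sqrt2\,m(A)|\le2\Delta(A)$, which contains the upper bound. By \eqref{eq:avg}, $\Delta(A)\le-2\ln\cG(A)$. Therefore $\sqrt2\,m(A)\le-5\ln\cG(A)$, and it remains to note that $2+5/\sqrt2\le6$.
\QED

\proofof{Theorem \ref{thm:crit}}
Put $a=1+\max(0,\ln u)$. For a closed set $A$ and $r=\max(a,\Delta(A))$ we have $|A|\le v(r)$, and by \eqref{eq:avg}
\[
\ln(1+u/\cG(A))\ge\ln(1+ue^{\Delta(A)/2})\ge\min(1,u)\,r/3.
\]
Summing over a cover gives
\[
\cC([0,T]^k,u)\ge\tfrac13\min(1,u)\,T^k\inf_{r\ge a}r/v(r).
\]
By Theorem \ref{thm:main}, this proves that (c) implies (b), and also the lower bound in \eqref{eq:theta}.

Conversely, fix $r\ge a$ and an integer $1\le n\le\lceil v(r)\rceil$. Below, $C$ depends only on $V$. There is a set $F\subset\mathbb Z^k$ of $n$ points $z$ such that $z+[0,1]^k$ meets $\{\gamma\le r\}$. Let $A=F-F+[0,1]^k$. Subadditivity of $\sqrt\gamma$ gives $\Delta(A)\le Cr$. Since $A$ is a union of at most $n^2$ unit cubes, \eqref{eq:conc} gives $m(A)\le C+C\sqrt{r\ln n}$.

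Take a maximal family of disjoint translates $z_j+F$ with $z_j\in\mathbb Z^k\cap[0,T]^k$. It has at most $(1+o(1))T^k/n$ members as $T\to\infty$, and by maximality the sets $z_j+A$ cover $[0,T]^k$. From \eqref{eq:C} and Proposition \ref{prop:G},
\[
\theta(u)\le C(r+\ln n)/n.
\]
If (c) fails, we can let $n/r\to\infty$, so $\theta(u)=0$ for every $u$. If (c) holds, the choice $n=\lceil v(r)\rceil$ has $\ln n\le Cr$ and gives the upper bound in \eqref{eq:theta}.
\QED

For Theorem \ref{thm:RV} we need a sharp bound on the sojourn time $N=N(w)=|S(w)\cap[0,T]|$ of one storm. Related sojourn functionals are studied in \cite{DHM}.

\begin{lemma}\label{lem:soj}
Let $\gamma$ be regularly varying with index $2H\in(0,2)$ and let $0<A<A_H$. There is $C<\infty$ such that $\int Ne^{A\gamma(N)}\,d\nu\le CT$ for all $T>0$.
\end{lemma}

\proofof{Lemma \ref{lem:soj}}
Fix $A<A'<A''<A_H$. The proof of \cite[Thm.~2.6]{DHN} exhibits a probability measure $q$ on $[0,1]$ with $\iint|s-t|^{2H}q(ds)q(dt)=A_H$. Approximating $q$ by empirical measures, we find $n\ge2$ and disjoint nondegenerate closed intervals $U_1<\dots<U_n$ in $[0,1]$ whose mutual distances $d_{ij}$ satisfy $n^{-2}\sum_{i\ne j}d_{ij}^{2H}>A''$. Let
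\[
\Sigma_x=\{s\in[0,T]^n:s_j-s_i\ge xd_{ij}\text{ for }i<j\},\qquad I(s)=n^{-2}\sum_{i,j}\gamma(s_i-s_j).
\]
The map $t\mapsto|S\cap[0,t]|$ is nondecreasing and $1$-Lipschitz. It sends Lebesgue measure on $S\cap[0,T]$ to Lebesgue measure on $[0,N]$. If $N\ge x$, then by taking preimages of the intervals $xU_i$ we see that $|S^n\cap\Sigma_x|\ge x^n\prod_i|U_i|$, which is at least $1$ for large $x$. By Fubini's theorem and \eqref{eq:avg},
\[
\nu\{N\ge x\}\le\int_{\Sigma_x}e^{-I(s)}\,ds.
\]
Since $\inf_{t\ge y}\gamma(t)\sim\gamma(y)$ by \cite[Thm.~1.5.3]{BGT}, we have $I\ge A''\gamma(x)$ on $\Sigma_x$ for $x\ge x_0$, where $x_0$ does not depend on $T$. Also $I(s)\ge n^{-2}\gamma(s_n-s_1)$. Hence $I(s)\ge A'\gamma(x)+\ve\gamma(s_n-s_1)$ for some $\ve>0$, and
\[
\nu\{N\ge x\}\le Te^{-A'\gamma(x)}\int_0^\infty y^{n-2}e^{-\ve\gamma(y)}\,dy,\qquad x\ge x_0.
\]
The claim follows by summing over unit intervals of values of $N$, and by using $\int N\,d\nu=T$ on $\{N\le x_0\}$.
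\QED

\proofof{Theorem \ref{thm:RV}}
Fix $\ve\in(0,1)$ and write $N_i=N(w_i)$.

(i) By \eqref{eq:DHN} and \eqref{eq:C}, only an upper bound on $\cP(T,u)$ is needed. Fix $0<A<A_H$ and $0<\alpha<1-2H$. Call a storm long if $N_i>T^\alpha$, and put $s=(1-\ve)A\gamma(T)/T$. The function $\gamma(x)/x$ has negative index, so Potter's bound gives $sx\le A\gamma(x)$ for $T^\alpha<x\le T$ and large $T$. Lemma \ref{lem:soj}, applied with a constant in $(A,A_H)$, shows that $\int_{\{N>T^\alpha\}}e^{sN}d\nu\to0$. By the exponential formula for Poisson processes,
\[
\PP\Bigl\{\sum_{\text{long}}N_i\ge(1-\ve)T\Bigr\}\le\exp\bigl(-(1-\ve)^2A\gamma(T)+o(1)\bigr).
\]

Outside this event the long storms leave a set of measure at least $\ve T$ uncovered. The other storms are independent of the long ones. We apply Lemma \ref{lem:mart} to them with $\Phi(R)=T^{-\alpha}|R|$. Here $D\le1$ and $\int|R\cap S|\,d\nu=|R|$, so \eqref{eq:drift} holds with $\beta=1$ and $\kappa=e/u$. They therefore cover the remaining set with probability at most $\exp(-\ve e^{-e/u}T^{1-\alpha})$. Since $T^{1-\alpha}/\gamma(T)\to\infty$, the claim follows on letting $\ve\downarrow0$ and $A\uparrow A_H$.

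(ii) For $u>1$ let $\vartheta(u)$ denote the infimum and let $x_u$ be a minimiser. We have $\vartheta(u)=o(\ln u)$, and hence $x_u\to\infty$. Covering $[0,T]$ by intervals of length $x_u$ and using \eqref{eq:DHN}, we obtain
\[
\theta(u)\le x_u^{-1}\ln(1+u/\cG(x_u))\sim\vartheta(u).
\]
For the converse put $s=(1-\ve)\vartheta(u)$. By the definition of $\vartheta$,
\[
e^{sN}-1\le sNe^{sN}\le su^{1-\ve}Ne^{(1-\ve)\gamma(N)/2}.
\]
Lemma \ref{lem:soj} now gives
\[
\cP(T,u)\le\PP\Bigl\{\sum_iN_i\ge T\Bigr\}\le\exp\Bigl(-sT+u^{-1}\int(e^{sN}-1)\,d\nu\Bigr)\le e^{-sT(1-Cu^{-\ve})}.
\]
Thus $\liminf_{u\to\infty}\theta(u)/\vartheta(u)\ge1-\ve$.
\QED

\proofof{Theorem \ref{thm:BM}}
Put $\lambda=1/u$ and $\eta_t=\sum_i\delta_{w_i(t)}$. Then $\eta=\eta_0$ is a Poisson process on $\R$ with intensity $\mu(dx)=\lambda e^{-x}dx$. Its points move independently with generator $\partial_x^2-\partial_x$, and $X(t)>u$ if and only if $\eta_t(0,\infty)\ge1$. The one-particle semigroup $p_t$ preserves $\mu$ and is self-adjoint on $L^2(\mu)$. Under the substitution $f(x)=e^{x/2}g(x)$ its generator becomes $\partial_x^2-1/4$ on $L^2(\lambda\,dx)$.

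\smallskip
{\it Step 1: spectral representation.} We recall the chaos expansion \cite{LP11,LP}. Every square integrable $F=F(\eta)$ is an orthogonal sum $F=\sum_{n\ge0}I_n(f_n)$ with symmetric $f_n\in L^2(\mu^n)$ and $\E I_n(f_n)^2=n!\|f_n\|^2$. If $\sum_nn\,\E I_n(f_n)^2<\infty$, then
\[
D_xF:=F(\eta+\delta_x)-F(\eta)=\sum_{n\ge1}nI_{n-1}(f_n(x,\cdot)),\qquad\int\E(D_xF)^2\mu(dx)=\sum_nn\,\E I_n(f_n)^2.
\]
The variables
\[
e(f)=e^{-\int f\,d\mu}\prod_{x\in\eta}(1+f(x))=\sum_n\frac{I_n(f^{\otimes n})}{n!},\qquad f\in L^1(\mu)\cap L^2(\mu),
\]
span a dense subspace. The semigroup $P_t$ of $(\eta_t)$ satisfies $P_te(f)=e(p_tf)$, so it is self-adjoint and acts on the $n$th kernel as $p_t^{\otimes n}$; see \cite{Surgailis}. Its closed quadratic form $\cE$ therefore splits over the chaoses, and
\begin{equation}\label{eq:gap}
\cE(I_n(f_n))\ge\frac n4\,\E I_n(f_n)^2,\qquad\text{so that}\qquad\cE(F)\ge\frac14\Var F.
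\end{equation}

Let $\Pi$ be multiplication by $\ind{\eta(0,\infty)\ge1}$, and let $\cD$ consist of those $F$ in the domain of $\cE$ with $\Pi F=F$. Let $\Pi'$ be the projection onto the $L^2$-closure of $\cD$, and let $\mathbb H$ be the self-adjoint operator on this closure associated with the closed form $\cE|_\cD$. Kato's product formula for closed nonnegative forms that need not be densely defined \cite{Kato}, applied to $\cE$ and to the zero form on the range of $\Pi$, states that
\[
(\Pi P_{T/n})^n\to e^{-T\mathbb H}\Pi'\quad\text{strongly},\qquad T>0.
\]
In particular $e^{-T\mathbb H}\Pi'1\ge0$.

By the Markov property, $\langle1,(\Pi P_{T/n})^n1\rangle$ is the probability that $X(jT/n)>u$ for $0\le j<n$. Along $n=2^l$ its limit lies between $\PP\{\inf_{[0,T]}X>u\}$ and $\PP\{\inf_{[0,T]}X\ge u\}$. These two probabilities are equal, because $\cP(T,u)$ is continuous in $u$. Indeed, the number of sets $S(w_i)$ meeting $[0,T]$ is Poisson with mean $\cH([0,T])/u$, and given this number their law does not depend on $u$. We conclude that
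\begin{equation}\label{eq:spec}
\cP(T,u)=\langle\Pi'1,e^{-T\mathbb H}\Pi'1\rangle.
\end{equation}

\smallskip
{\it Step 2: a variational problem.} For $s\in[0,1/4]$ put $z=1/4-s^2$ and define
\begin{equation}\label{eq:J}
Q_s(F)=\cE(F)-z\Var F,\qquad J(u,s)=\inf\{Q_s(F):F\in\cD,\ \E F=1\}.
\end{equation}
Since $\cE(F)-\frac14\E F^2=Q_0(F)-\frac14(\E F)^2$, we have
\begin{equation}\label{eq:iff}
\mathbb H\ge1/4\quad\Longleftrightarrow\quad J(u,0)\ge1/4.
\end{equation}
Write $F=\E F+I_1(f_1)+\tilde F$ and $g(x)=e^{-x/2}f_1(x)$. Then $g\in H^1(\R)$ and
\[
Q_s(F)=\lambda\int_\R(g'^2+s^2g^2)\,dx+Q_s(\tilde F).
\]
As $\tilde F$ involves only the chaoses $n\ge2$, \eqref{eq:gap} gives
\begin{equation}\label{eq:tilde}
\E\tilde F^2\le4Q_0(\tilde F),\qquad\int\E(D_x\tilde F)^2\mu(dx)\le8Q_0(\tilde F).
\end{equation}
We split $Q_0(F)=Q^++Q^-$, where $Q^+=\lambda\int_0^\infty g'^2$ and $Q^-=\lambda\int_{-\infty}^0g'^2+Q_0(\tilde F)$.

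We now use the constraint $F\in\cD$. Let $\psi=e^\lambda\ind{\eta(0,\infty)=0}=e(-\mathbb I_{(0,\infty)})$; its $n$th chaos has squared norm $\lambda^n/n!$. Adding a point at $x<0$ does not change $\eta(0,\infty)$, so $\E\{\psi D_xF\}=0$ for almost all $x<0$. This says that $f_1(x)=-\E\{(\psi-1)D_x\tilde F\}$. By \eqref{eq:tilde} and $g(0)^2=2\int_{-\infty}^0gg'$,
\begin{equation}\label{eq:left}
\lambda\int_{-\infty}^0g^2\le8(e^\lambda-1)\,Q_0(\tilde F),\qquad\lambda g(0)^2\le\sqrt{8(e^\lambda-1)}\;Q^-.
\end{equation}
Likewise $\E\{\psi F\}=0$, which after an integration by parts reads
\[
\E F=2\lambda g(0)+2\lambda\int_0^\infty g'(x)e^{-x/2}\,dx-\E\{\psi\tilde F\}.
\]
Therefore $|\E F|\le2\sqrt{\lambda Q^+}+2c_\lambda\sqrt{Q^-}$ with
\[
c_\lambda=\sqrt\lambda\,\bigl(8(e^\lambda-1)\bigr)^{1/4}+\sqrt{e^\lambda-1-\lambda},
\]
and so $4J(u,0)\ge1/(\lambda+c_\lambda^2)$. Note that $c_{1/4}<0.8$.

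In the other direction, for every $\phi\in H_0^1(0,\infty)$ the variable $F_\phi=\sum_{x\in\eta}e^{x/2}\phi(x)$ belongs to $\cD$. It has $g=\phi$, $\tilde F=0$ and $\E F_\phi=\lambda\int_0^\infty\phi e^{-x/2}$. Taking $\phi=e^{-\ve x}-e^{-x/2}$ and letting $\ve\downarrow0$ gives $Q_0(F_\phi)\to\lambda/4$ and $\E F_\phi\to\lambda$. Altogether,
\begin{equation}\label{eq:Jb}
J(u,0)\le u/4\quad\text{for all }u,\qquad J(4,0)>1/4.
\end{equation}

Finally we show that
\begin{equation}\label{eq:mono}
u\mapsto J(u,s)/u\quad\text{is nondecreasing}.
\end{equation}
Let $p\in(0,1)$, and realise $\eta$ as the $p$-thinning of a Poisson process $\eta'$ with intensity $\mu/p$, which corresponds to the level $pu$. For $F\in\cD$ the variable $F'=\E\{F\mid\eta'\}$ vanishes when $\eta'(0,\infty)=0$. Its kernels are $p^nf_n$, as one checks on the variables $e(f)$. The nonnegative contribution of the $n$th chaos to $Q_s$ is thus multiplied by $p^n$. Hence $J(pu,s)\le pJ(u,s)$.

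\smallskip
{\it Step 3: expansion at $s=0$.} The function $J(u,s)$ is an infimum of nondecreasing affine functions of $s^2$. It is therefore concave in $s^2$ and continuous at $s=0$. For $s>0$ we have $Q_s\ge4s^2\cE$ by \eqref{eq:gap}, so the infimum is attained at a unique $F_s$. With $Q_s(\cdot,\cdot)$ the associated bilinear form,
\begin{equation}\label{eq:EL}
Q_s(F_s,F)=J(u,s)\,\E F,\qquad F\in\cD.
\end{equation}
Let $g_s$ be the function $g$ belonging to $F_s$. Testing \eqref{eq:EL} with $F_\phi$ gives $-g_s''+s^2g_s=J(u,s)e^{-x/2}$ on $(0,\infty)$. Since $g_s\in L^2$,
\begin{equation}\label{eq:g}
g_s(x)=\beta_se^{-sx}-\frac{J(u,s)}z\,e^{-x/2}\quad(x\ge0),\qquad\beta_s=g_s(0)+\frac{J(u,s)}z.
\end{equation}
We have $Q_0(F_s)\le J(u,1/4)$. By \eqref{eq:tilde}, \eqref{eq:left}, \eqref{eq:mono} and \eqref{eq:g}, it follows that
\[
\beta_s=O(1),\qquad\Var F_s=\lambda\int_\R g_s^2+\E\tilde F_s^2=\frac{\lambda\beta_s^2}{2s}+O(1),
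\]
uniformly for $s\in(0,1/4]$ and $u$ in compact subsets of $(0,\infty)$. Now $\Var F_s$ is a supergradient of $J$ with respect to $s^2$. Integrating, we get with the same uniformity
\begin{equation}\label{eq:exp}
J(u,s)=J(u,0)+\lambda\int_0^s\beta_y^2\,dy+O(s^2)=J(u,0)+O(s).
\end{equation}
By the parallelogram law,
\[
Q_0(F_s-F_{s'})\le2J(u,s)+2J(u,s')-4J(u,0)\to0,\qquad s,s'\downarrow0.
\]
In view of \eqref{eq:left}, $g_s(0)$ converges, and so $\beta_s$ has a limit $\beta_0$. Hence
\begin{equation}\label{eq:exp2}
J(u,s)=J(u,0)+bs+o(s),\qquad b=\lambda\beta_0^2.
\end{equation}

Equation \eqref{eq:EL} can be rewritten as $(\mathbb H-z)F_s=(J(u,s)-z)\Pi'1$. If $z$ lies below the spectrum of $\mathbb H$, this gives
\[
F_s=(J(u,s)-z)\int_0^\infty e^{zT}e^{-T\mathbb H}\Pi'1\,dT.
\]
Taking expectations and using \eqref{eq:spec}, we find for such $z$ that
\begin{equation}\label{eq:Lap}
\int_0^\infty e^{zT}\cP(T,u)\,dT=\frac1{J(u,s)-z}\qquad\text{and}\qquad F_s\ge0.
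\end{equation}

\smallskip
{\it Step 4: the three regimes.} Suppose that $J(u,0)<1/4$. By \eqref{eq:iff}, the spectral subspace of $\mathbb H$ for $[0,1/4)$ is nontrivial. By \eqref{eq:gap} it contains no nonzero centered variable, so it is spanned by a single unit eigenfunction $\varphi$, with eigenvalue $\theta<1/4$. From \eqref{eq:gap} and the Cauchy--Schwarz inequality,
\[
1-4\theta\le(\E\varphi)^2\le1-e^{-\lambda}.
\]
Hence $\theta\ge e^{-\lambda}/4$, and by \eqref{eq:spec}
\begin{equation}\label{eq:loc}
\cP(T,u)=(\E\varphi)^2e^{-\theta T}+O(e^{-T/4}),\qquad(1-4\theta)e^{-\theta T}\le\cP(T,u)\le e^{-\theta T}.
\end{equation}
In particular $\theta=\theta(u)$.

Suppose now that $\ve:=J(u,0)-1/4\ge0$. Then $\mathbb H\ge1/4$, so \eqref{eq:Lap} holds for all $s\in(0,1/4]$ and $\chi(T)=e^{T/4}\cP(T,u)$ is nonincreasing. We check that $b>0$. Since $F_s\ge0$ vanishes when $\eta(0,\infty)=0$, we obtain from \eqref{eq:g}
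\[
1\le\E\{F_s\,\eta(0,\infty)\}=\lambda+\lambda\int_0^\infty g_se^{-x/2}\,dx=\lambda\Bigl(1+\frac{\beta_s}{s+1/2}-\frac{J(u,s)}z\Bigr).
\]
As $J(u,s)\ge z$, this gives $\beta_s\ge u/2$, and so $b\ge u/4$. By \eqref{eq:exp2} and \eqref{eq:Lap},
\[
\hat\chi(y):=\int_0^\infty e^{-yT}\chi(T)\,dT=\frac1{\ve+b\sqrt y+o(\sqrt y)},\qquad y\downarrow0.
\]

By Karamata's Tauberian theorem and the monotone density theorem \cite[Thms.~1.7.1, 1.7.2]{BGT}, a nonnegative monotone function whose Laplace transform is asymptotic to $cy^{-1/2}$ is itself asymptotic to $c/\sqrt{\pi T}$. If $\ve=0$, we conclude that
\[
\chi(T)\sim\frac1{b\sqrt\pi}\,T^{-1/2}.
\]
If $\ve>0$, we apply the same fact to $\int_T^\infty\chi$, whose transform is $(\hat\chi(0)-\hat\chi(y))/y\sim b\ve^{-2}y^{-1/2}$. One more use of the monotone density theorem yields
\[
\chi(T)\sim\frac b{2\sqrt\pi\,\ve^2}\,T^{-3/2}.
\]

\smallskip
{\it Step 5: the critical level.} Let $u_c=\inf\{u:J(u,0)\ge1/4\}$. By \eqref{eq:Jb}, $u_c\in[1,4]$. We have $J(u,0)<1/4$ for $u<u_c$, and \eqref{eq:mono} gives $J(u,0)>1/4$ for $u>u_c$. It remains to show that $J(u_c,0)=1/4$, which also forces $u_c<4$, and that $\theta(u)\to1/4$ as $u\uparrow u_c$.

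For $u>u_c$ we have $\cP(T,u)\le e^{-T/4}$. By continuity the same holds at $u_c$, so \eqref{eq:loc} excludes $J(u_c,0)<1/4$. Next, $\theta(u)$ increases to some $\theta_*\le1/4$ as $u\uparrow u_c$. Passing to the limit in \eqref{eq:loc}, we get
\[
(1-4\theta_*)e^{-\theta_*T}\le\cP(T,u_c)\le e^{-T/4},\qquad T>0,
\]
and hence $\theta_*=1/4$.

Consequently, for fixed $s>0$, \eqref{eq:Lap} holds for all $u<u_c$ close to $u_c$. By dominated convergence, $J(u,s)\to J(u_c,s)$ as $u\uparrow u_c$. For these $u$, \eqref{eq:exp} gives $J(u,s)\le1/4+Cs$, with $C$ independent of $u$ and $s$. Thus $J(u_c,0)\le J(u_c,s)\le1/4+Cs$. Letting $s\downarrow0$ completes the proof.
\QED

\end{document}
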